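# Bounding and dominating numbers at all regular cardinals, with large cardinals preserved

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cummings and Shelah showed that the function λ ↦ (𝔟(λ), 𝔡(λ), 2^λ) on the regular cardinals can be prescribed freely, subject to the obvious constraints. We realise every such function by a cofinality-preserving forcing that also preserves supercompact, strong, Vopěnka and Woodin cardinals under appropriate hypotheses. For strong and Woodin cardinals a restriction on 𝔟 appears which has no counterpart for the continuum function. We show that it is necessary. This answers a question of Cody for cofinality-preserving Easton-style extensions.

## 1. Introduction

For regular λ, let 𝔟(λ) and 𝔡(λ) be the least sizes of an unbounded and of a cofinal subset of (λ^λ, ≤\*). A class function F = (β, δ, μ) from regular cardinals to triples of cardinals is *admissible* if μ is nondecreasing and

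$$\lambda^+\le\beta(\lambda)=\operatorname{cf}\beta(\lambda)\le\operatorname{cf}\delta(\lambda),\qquad \delta(\lambda)\le\mu(\lambda),\qquad \operatorname{cf}\mu(\lambda)>\lambda .$$

A model *realises* F if (𝔟(λ), 𝔡(λ), 2^λ) = F(λ) for every regular λ.

A *closure point* is either ω or a limit cardinal ν with μ(λ) < ν for all regular λ < ν. Only closure points can be inaccessible in a model realising F.

We call F *locally definable* if there is a formula φ such that F(λ) = y iff V_α ⊨ φ(λ, y) for some α. This is Σ₂-definability, and it includes local definability in the sense of Menas.

### Previous results

Cummings and Shelah [CS] proved that, under GCH, every admissible F is realised in a cofinality-preserving extension. Their theorem does not address large cardinals.

For the continuum function μ alone, there are cofinality-preserving versions of Easton's theorem that preserve:

- all supercompact cardinals, for locally definable μ (Menas [Me]);
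- all strong cardinals, for locally definable μ (Friedman and Honzik [FH]);
- all Woodin closure points (Cody [Co]).

Brooke-Taylor [BT] proved a general preservation theorem for Vopěnka cardinals. Some particular values of the three invariants at a single measurable cardinal come from Sacks and Miller forcing [FT, FZ].

Cody [Co] asked to what extent the whole function (𝔟(λ), 𝔡(λ), 2^λ) can be controlled while preserving large cardinals, and in particular while preserving a Woodin cardinal.

### New results

Recall that κ is *θ-strong for A* if there is j: V → M with critical point κ, j(κ) > θ, V_θ ⊆ M and j(A) ∩ V_θ = A ∩ V_θ. An inaccessible Ω is Woodin iff for each A ⊆ V_Ω some κ < Ω is *<Ω-strong for A*, that is, θ-strong for A for all θ < Ω [Ka, 26.14]. Consider the following condition.

> (∗) For every A ⊆ V_Ω there is κ < Ω which is <Ω-strong for A and satisfies β(κ) = κ⁺.

**Theorem A.** Assume GCH and let F be admissible. There is a cofinality-preserving class forcing such that in every generic extension:

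1. F is realised.
2. If F is locally definable, every supercompact cardinal remains supercompact, and every strong cardinal κ with β(κ) = κ⁺ remains strong.
3. Every Vopěnka closure point remains Vopěnka.
4. Every Woodin closure point satisfying (∗) remains Woodin.

Clause 1 is the Cummings–Shelah theorem. Taking β(λ) = λ⁺ and δ = μ recovers the three theorems of Menas, Friedman–Honzik and Cody listed above.

The restrictions on β cannot be removed. Let K denote the core model.

**Theorem B.** Suppose there is no inner model with a Woodin cardinal. If κ is measurable and 𝔟(κ) > κ⁺, then unboundedly many α < κ are inaccessible in K and have cofinality ω.

So if V = K and there is no inner model with a Woodin cardinal, then after cofinality-preserving set forcing with 𝔟(κ) > κ⁺, the cardinal κ is not even measurable.

Call V[G] *Ω-layered* if each V[G]_α with α < Ω lies in an intermediate extension of V by a poset in V_Ω. Easton-style iterations, including ours, give such extensions at their inaccessible closure points.

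**Theorem C.** Assume GCH. Let Ω be Woodin, and suppose V_Ω satisfies "there is no inner model with a Woodin cardinal, and V = K". For admissible F the following are equivalent.

- F is realised in a cofinality-preserving Ω-layered extension in which Ω is Woodin.
- Ω is a closure point and (∗) holds.

The hypothesis of Theorem C is the familiar situation in the minimal mouse M₁ with a Woodin cardinal. We make no claim about forcings that change cofinalities.

### Methods

Nonlinear Hechler iterations come from [He] and [CS]. Bounding a name by one that depends only on a tail of the forcing is the central idea of [CS]. Iterating blocks between closure points is from [Me] and [FH]. Lifting embeddings by fusion is due to Friedman and Thompson [FT]; see [HV] for a version with partial functions.

The main difficulty is that the fusion forcing at κ is not κ⁺-c.c., so it interferes with the invariants at κ⁺. We resolve this in Section 3 by building the Hechler iteration above κ over the quotient of the fusion forcing modulo small changes.

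### Conventions

Stronger conditions are smaller. "λ-closed" and "λ-directed closed" refer to families of size less than λ. We use the standard facts on Easton iterations, extenders and lifting in [Cu]. We also use Easton's lemma: if P is α⁺-c.c. and Q is α⁺-closed, then P remains α⁺-c.c. after forcing with Q, and every α-sequence of ordinals added by P × Q is added by P.

An extension W ⊆ W′ is *covering* if, for each W-regular α, the range of every function α → Ord in W′ is contained in a set in W of W-size at most α. Covering extensions preserve cofinalities.

## 2. Hechler blocks

Work in a model W. Let ρ be regular with 2^{<ρ} = ρ, and assume GCH from ρ on. Let χ > ρ be a singular closure point, and let R be the set of regular cardinals in [ρ, χ). For λ ∈ R we have

$$\lambda^{<\lambda}=\lambda,\qquad \mu(\lambda)^\lambda=\mu(\lambda),\qquad \delta(\lambda)^{<\beta(\lambda)}=\delta(\lambda).$$

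Order β(λ) × [δ(λ)]^{<β(λ)} by setting (ξ, u) < (ξ′, u′) iff ξ < ξ′ and u ⊆ u′. Obtain Q_λ by placing μ(λ) new pairwise incomparable elements below all of these. Then Q_λ is well-founded and has size μ(λ). Each subset of size less than β(λ) has a strict upper bound.

**Lemma 1.** In every covering extension of W, the poset Q_λ has bounding number β(λ) and cofinality δ(λ).

*Proof.* The set of pairs (ξ, ∅) is unbounded. The bounding number is regular, and by covering every set of regular size below β(λ) is bounded.

The pairs form a cofinal set of size δ(λ). The second coordinates of any cofinal set cover δ(λ). Since they have size less than β(λ) ≤ cf δ(λ), this takes δ(λ) of them. ∎

Let I be the set of pairs (λ, a) with λ ∈ R and a ∈ Q_λ, ordered lexicographically. For x = (λ, a) put λ_x = λ. For J ⊆ I put

$$J_{<x}=\{y\in J:y<x\},\qquad J_{\le\alpha}=\{y\in J:\lambda_y\le\alpha\},\qquad J_{>\alpha}=J\setminus J_{\le\alpha}.$$

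The *height* of J is sup{rank_I(x) + 1 : x ∈ J}. If x ∈ J, then J_{<x} has smaller height than J.

A *base* is a ρ-directed closed, ρ⁺-c.c. preorder T of size at most μ(ρ) with a largest element. The trivial base is denoted by 1.

**Definition.** We define H(T, J) by recursion on height. A condition p consists of:

- an element t^p of T;
- a set dom p ⊆ J with |dom p ∩ I_{≤λ}| < λ for every λ ∈ R;
- for each x ∈ dom p, a *stem* $s^p_x\in\lambda_x^{<\lambda_x}$ and a nice H(T, J_{<x})-name $\dot f^p_x$ for a function λ_x → λ_x.

We set q ≤ p iff t^q ≤ t^p, dom q ⊇ dom p, and for every x ∈ dom p we have $s^q_x\supseteq s^p_x$ and

$$q{\restriction}J_{<x}\Vdash\ \dot f^p_x\le\dot f^q_x\text{ pointwise, and }\dot f^p_x(\xi)\le s^q_x(\xi)\text{ for all }\xi\in\operatorname{dom}s^q_x\setminus\operatorname{dom}s^p_x .$$

Restrictions retain the T-component. Note that stems belong to W.

Suppose J′ is downward closed in J, and q ≤ p↾J′ in H(T, J′). Adjoining to q the coordinates of p outside J′ gives a common extension of p and q. Hence H(T, J′) is a complete suborder of H(T, J).

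**Lemma 2.** Let T be a base, J ⊆ I and α ∈ R.

(a) H(T, J) is ρ-directed closed. In forming a lower bound, any lower bound of the T-components may be used. If J ⊆ I_{>α}, then H(1, J) is α⁺-directed closed.

(b) If J ⊆ I_{≤α}, then H(T, J) is α⁺-c.c. and has size at most μ(α). In general its size is at most χ⁺.

(c) H(T, J_{≤α}) × H(1, J_{>α}) embeds densely into H(T, J), by a map extending the inclusion of the first factor.

(d) Extensions by H(T, J) are covering.

*Proof.* We use induction on height, for all bases at once. By (d) at smaller heights, λ_x remains regular after forcing with H(T, J_{<x}).

(a) Given a directed family of the relevant size, take a lower bound in T and the union of the domains. At each x take the union of the stems and a name for the pointwise supremum of the functions. By regularity of λ_x this is a condition q.

We check the clause for q ≤ p at x, for all p in the family, by induction on x. Any new entry of the stem at x already occurs in some p′ ≤ p in the family. By induction q↾J_{<x} ≤ p′↾J_{<x}, so the required inequality is forced.

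(b) Domains have size less than α, and α^{<α} = α. So among α⁺ conditions there are α⁺ whose domains form a Δ-system and whose stems agree on the root. Two of these have compatible T-components. Taking pointwise maxima of their names gives a common extension.

By induction, each coordinate admits at most μ(α)^α = μ(α) nice names. This gives the first size bound. The second follows because a condition is determined by its restrictions to the sets J_{≤α}.

(c) For x ∈ J_{>α}, the induction hypothesis identifies H(T, J_{<x}) with

$$H(T,J_{\le\alpha})\times H(1,(J_{>\alpha})_{<x}).$$

So names for the second factor translate into nice H(T, J_{<x})-names. Send (p, r) to the union of p and r, with the names in r translated. This recursive definition commutes with restriction to the sets J_{<x}.

An inequality involving only names for the second factor is forced by a pair iff it is forced by the second component. Hence the map preserves and reflects the order.

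For density, let q ∈ H(T, J) and x ∈ dom q ∩ J_{>α}. After forcing with the second factor above, the first factor is still α⁺-c.c., and λ_x ≥ α⁺ is still regular. In that extension, for each ξ, the possible values of $\dot f^q_x(\xi)$ are therefore bounded in λ_x. So some name for the second factor is forced by every condition to bound $\dot f^q_x$ pointwise. Replace $\dot f^q_x$ by such a name, for all these x simultaneously. The result extends q and lies in the range of the map.

(d) For regular cardinals below ρ use (a). For those in R use (a)–(c) and Easton's lemma. For those above χ use the size bound. ∎

**Lemma 3.** Let G_H be H(T, I)-generic and λ ∈ R. Then 2^λ = μ(λ) in W[G_H]. Moreover, 𝔟(λ) = β(λ) and 𝔡(λ) = δ(λ) in every covering extension of W that contains G_H and in which λ^λ ∩ W[G_H] is dominating.

*Proof.* By Lemma 2, every function λ → λ in W[G_H] is added by H(T, I_{≤λ}). Counting nice names gives 2^λ ≤ μ(λ).

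For a ∈ Q_λ let f_a be the union of the generic stems at x = (λ, a). A stem can be extended to any length ζ < λ using any sufficiently large constant value: first strengthen p↾I_{<x} to decide a bound for $\dot f^p_x{\restriction}\zeta$. So f_a is total. Increasing the name at x shows that f_a eventually dominates every function added by H(T, I_{<x}). In particular, b < a implies f_b ≤\* f_a.

By the λ⁺-c.c., a nice H(T, I_{≤λ})-name for a function λ → λ uses conditions whose domains involve at most λ elements of Q_λ in total. If a is strictly above these elements, it is an H(T, I_{<(λ,a)})-name. Hence the f_a form a dominating family.

Suppose a ≰ b. Given a condition and a large ξ < λ, decide f_b(ξ) by strengthening only the restriction to {y : y ≤ (λ, b)}. This leaves the stem at (λ, a) unchanged. Now extend that stem past ξ with a larger value. By density, f_a ≰\* f_b.

Thus a ↦ f_a is a cofinal order embedding of Q_λ. It gives 2^λ ≥ μ(λ), and Lemma 1 gives the rest. ∎

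## 3. Special blocks

Now suppose that in W the cardinal κ is inaccessible, GCH holds from κ on, and β(κ) = κ⁺. In this section write δ = δ(κ) and μ = μ(κ). We apply Section 2 with ρ = κ⁺.

Let S consist of the partial functions r from μ × κ to κ such that:

- the support {i : ∃α (i, α) ∈ dom r} has size at most κ;
- each section {α : (i, α) ∈ dom r} is nonstationary in κ;
- r(i, α) < 2 whenever i ≥ δ.

Order S by reverse inclusion. It is κ-directed closed and has size μ. Let T be the same set, preordered by r′ ≤_T r iff |r ∖ r′| < κ.

**Lemma 4.** T is a base for ρ = κ⁺.

*Proof.* We have |T| = μ ≤ μ(κ⁺). Since 2^κ = κ⁺, a Δ-system argument shows that among κ⁺⁺ conditions, two agree on their common domain. Their union is a condition. So T is κ⁺⁺-c.c.

Let {r_ξ : ξ < κ} be directed in T. Any two members disagree at fewer than κ points. Let {i_η : η < κ} contain all their supports. Delete from r_ξ the points where it disagrees with an earlier member, and the points (i_η, α) with η, α ≤ ξ. This deletes fewer than κ points.

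The union r of what remains is a function. If (i_η, α) ∈ dom r, then this point comes from some r_ξ with ξ < η or ξ < α. So the sections of r are nonstationary, by κ-completeness and normality of the nonstationary ideal. Thus r is a lower bound. ∎

Put H = H(T, I), and write r^q for the T-component of q. The *special block* B has the same conditions as H, with the finer order

$$q'\le_B q\iff q'\le_H q\ \text{ and }\ r^{q'}\supseteq r^q .$$

By Lemma 2(a), B is κ-directed closed: use the union of the components r^q.

Changing r^q at fewer than κ points gives an H-equivalent condition. If q′ ≤_H q, then such a change, namely overwriting r^{q′} by r^q, turns q′ into a B-extension of q. So the identity map B → H is a projection. The map q ↦ r^q is a projection from B to S.

A B-generic filter G_B therefore generates an H-generic filter G_H. It also gives an S-generic function g: μ × κ → κ. Moreover,

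$$q\in G_B\iff q\in G_H\ \text{ and }\ r^q\subseteq g. \tag{1}$$

For the implication from right to left, note that the conditions q′ such that r^{q′} includes or contradicts r^q are dense. So some q′ ∈ G_B satisfies both r^{q′} ⊇ r^q and q′ ≤_H q.

For σ ∈ S of size less than κ, let r^σ be r overwritten by σ. Let q^σ be q with r^q replaced by (r^q)^σ. Thus q^σ is H-equivalent to q.

**Lemma 5 (Fusion).** Let q₀ ∈ B, and let D_α ⊆ B be dense open for α < κ. There are q ≤_B q₀, a club E ⊆ κ ∖ 2, and a continuous increasing sequence ⟨a_α : α < κ⟩ in [μ]^{<κ} whose union contains the support of r^q, with the following properties. Let Σ_α be the set of σ ∈ S with domain a_α × (α+1) and all values below α.

(a) q^σ ∈ D_α whenever α ∈ E and σ ∈ Σ_α.

(b) If G_B is generic and q ∈ G_H, then for unboundedly many α ∈ E there is σ ∈ Σ_α with q^σ ∈ G_B.

*Proof.* We build a B-decreasing sequence ⟨q_ξ : ξ < κ⟩, and write r_ξ for the T-component of q_ξ. Alongside it we build the sets a_ξ and a strictly increasing continuous sequence of ordinals e_ξ < κ. Put Y_ξ = a_ξ × (e_ξ+1). We require:

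(i) dom r_ξ is disjoint from a_ξ × {e_ξ};

(ii) r_{ξ+1}↾Y_ξ = r_ξ↾Y_ξ;

(iii) (q_{ξ+1})^σ ∈ D_ξ for every σ ∈ S with domain Y_ξ and values below e_ξ.

Start with a₀ = ∅ and e₀ = 0. At every limit step we take a lower bound whose T-component is the union of the earlier ones.

To pass from ξ to ξ+1, run through the fewer than κ functions σ in (iii). If p is the current condition, choose p′ ≤_B p^σ in D_ξ. Form p″ from p′ by resetting its T-component on Y_ξ to r_ξ↾Y_ξ. Then p″ ≤_B p and (p″)^σ = p′. Continue with p″. Since D_ξ is open, the final condition q_{ξ+1} satisfies (ii) and (iii).

Choose a_{ξ+1} ⊇ a_ξ by bookkeeping, so that every element of every support is eventually included. Choose a club E_{ξ+1} with a_{ξ+1} × E_{ξ+1} disjoint from dom r_{ξ+1}. Pick e_{ξ+1} > e_ξ in all the clubs chosen so far. Then (i) holds at successors. It holds at a limit ξ because e_ξ belongs to all earlier clubs.

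Let r = ⋃_ξ r_ξ. If i ∈ a_ξ, then by (i) and (ii) the i-th section of r misses the club {e_η : η ≥ ξ}. So r ∈ S. Since H is κ⁺-directed closed, Lemma 2(a) gives a B-lower bound q with r^q = r. With E = {α ≥ 2 : e_α = α}, we obtain (a).

For (b), let q′ ≤_H q. Club many α ∈ E satisfy the following three conditions:

- the domain of r^q ∖ r^{q′} is contained in a_α × α;
- the values of r^{q′} on a_α × α are below α;
- dom r^{q′} misses a_α × {α}.

For such α, extend r^{q′}↾(a_α × (α+1)) by zeros to some σ ∈ Σ_α. Then (q′)^σ is a B-extension of both q′ and q^σ. If q ∈ G_H, then some member of G_B is ≤_H q, and (b) follows by density below that member. ∎

**Lemma 6.** For every f: λ → Ord in W[G_B] there is a sequence ⟨u_ξ : ξ < λ⟩ ∈ W[G_H] of subsets of S × ran′, each of size at most κ, such that

$$f(\xi)=\eta\iff \exists r\subseteq g\ \ (r,\eta)\in u_\xi .$$

Here ran′ can be any ordinal containing the range of f.

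*Proof.* Fix a name ḟ for f that is forced to map into ran′. For each ξ, apply Lemma 5 with every D_α equal to the set of conditions deciding ḟ(ξ). This gives, in W, a dense set of conditions q, each with a table

$$\{((r^q)^\sigma,\eta):\ \alpha\in E,\ \sigma\in\Sigma_\alpha,\ q^\sigma\Vdash\dot f(\xi)=\eta\}.$$

This dense set meets G_B, and hence meets G_H. In W[G_H], choose for each ξ one such q ∈ G_H, and let u_ξ be its table. The forward implication follows from Lemma 5(b). The reverse implication follows from (1), since q^σ ∈ G_H. ∎

**Lemma 7.** The extension W[G_B] of W is covering, and has the following properties.

(a) Every κ-sequence of ordinals belongs to W[g].

(b) For λ ∈ R, the family λ^λ ∩ W[G_H] is dominating, and 2^λ = μ(λ).

(c) (𝔟(κ), 𝔡(κ), 2^κ) = (κ⁺, δ, μ).

*Proof.* Covering below κ follows from closure. From κ on, it follows from Lemmas 6 and 2(d).

Since H is κ⁺-closed, for λ = κ the sequence in Lemma 6 lies in W. This gives (a), and also 2^κ ≤ μ^κ = μ. The functions g_i = g(i, ·) are distinct by density, so 2^κ = μ.

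For λ ∈ R and f: λ → λ, Lemma 6 gives in W[G_H] at most κ < λ possibilities for each value of f. So f is dominated by a function in W[G_H]. That model has at most μ(λ) sequences of tables for such functions. This proves (b).

It remains to compute 𝔟(κ) and 𝔡(κ). Let f: κ → κ. Apply Lemma 5 with D_α the set of conditions deciding ḟ↾α, obtaining q ∈ G_B by density. Let c(α) < κ bound all values of ḟ↾α decided by the conditions q^σ with σ ∈ Σ_α. Put

$$X=\{\alpha\in E:\ g(i,\xi)<\alpha\text{ for all }i\in a_\alpha\cap\delta\text{ and }\xi\le\alpha\}.$$

By Lemma 5(b), X is unbounded. For α ∈ X, the function σ = g↾(a_α × (α+1)) belongs to Σ_α, and q^σ ∈ G_B by (1). Therefore

$$f(\xi)\le f^*(\xi):=c\bigl(\min(X\setminus(\xi+1))\bigr).$$

The function f\* is determined by g and the ground-model data c, E and ⟨a_α ∩ δ : α < κ⟩. There are δ^κ = δ such data in W, so 𝔡(κ) ≤ δ.

Let a = ⋃_α a_α. Then f\* ∈ W[g↾(a × κ)]. The forcing S is the product of its restrictions to a and to μ ∖ a. Hence, by density, g_i ≰\* f\* for every i ∈ δ ∖ a. So any one function dominates at most κ of the g_i with i < δ. It follows that 𝔟(κ) = κ⁺ and 𝔡(κ) ≥ δ. ∎

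## 4. The iteration

Assume GCH in V, and let C be the closed unbounded class of closure points. For ν ∈ C, let ν′ be the next element of C, and let $\hat\nu$ be the least regular cardinal ≥ ν. Note that cf ν′ = ω.

Let P = P_∞ be the Easton-support iteration that is trivial outside C and at ν ∈ C uses the following block. The block is defined in V[G_ν], with χ = ν′.

- If ν is inaccessible and β(ν) = ν⁺, use the special block with κ = ν. We call such ν *special*.
- Otherwise use H(1, I) with $\rho=\hat\nu$.

The block at ν is $\hat\nu$-directed closed and has size at most (ν′)⁺.

**Lemma 8.** For every ν ∈ C, the forcing P_ν has a dense subset of size at most $\hat\nu$. The extension V[G_ν] is covering and realises F below ν. It satisfies $2^{<\hat\nu}=\hat\nu$ and GCH from $\hat\nu$ on. In particular, the block at ν is defined.

*Proof.* We use induction on ν. The size bound follows by counting names under GCH, as direct limits are taken at inaccessibles. By the standard factor lemma, for η ∈ C ∩ ν the tail of P_ν from η on is $\hat\eta$-directed closed.

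Let α < ν be regular, and take η ∈ C with η ≤ α < η′. Then P_η is α⁺-c.c., the block at η is covering, and the later blocks add no α-sequences. For regular α ≥ $\hat\nu$ use the size bound. So V[G_ν] is covering. The same factorisation, with Lemmas 3 and 7, shows that F is realised below ν. In particular ν is a strong limit in V[G_ν].

GCH from $\hat\nu$ on follows from the size bound. If ν is singular, then covering gives

$$2^\nu=\nu^{\operatorname{cf}\nu}\le(\nu^{\operatorname{cf}\nu})^V\cdot2^{\operatorname{cf}\nu}=\nu^+ .\qquad∎$$

Since the tails are increasingly closed, P preserves ZFC. The same argument shows that V[G] is covering and realises F. This proves Theorem A(1).

Let C\* be the closed unbounded class of θ ∈ C with otp(C ∩ θ) = θ. We use two observations about θ ∈ C\*.

First, closure points are strong limits in V[G], so |V[G]_α| < θ for α < θ. Hence each element of V[G]_θ is coded by a bounded subset of θ. That subset has a P_η-name in V_θ for some η < θ.

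Second, the definition of the iteration involves no choices, given the usual convention of using names of least rank. An inner model containing V_θ therefore computes P_η correctly from F↾η, for every η < θ.

## 5. Lifting embeddings

**Lemma 9.** Let κ be special, let h: κ → κ, and let θ ∈ C\* have cofinality κ⁺. Suppose j: V → M has critical point κ and

$$V_\theta\subseteq M,\qquad j(h)(\kappa)=\theta,\qquad j(F){\restriction}\theta=F{\restriction}\theta .$$

For each ν < θ there is q ∈ P_θ, trivial below ν, that forces the following in P. There is a (κ, θ)-extender embedding i: V[G] → N with V[G]_θ ⊆ N and i(h)(κ) = θ.

*Proof.* Pass to the derived (κ, θ)-extender. The factor map fixes θ = j(h)(κ) and every element of V_θ, so the hypotheses persist. We may thus assume

$$M=\{j(f)(\zeta): f\in V,\ \operatorname{dom}f=\kappa,\ \zeta<\theta\}.$$

Since |V_θ| = θ and cf θ > κ, the model M is closed under κ-sequences.

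*Step 1: lifting through P_κ.* The use of a degree of strength of cofinality κ⁺ follows [FH] and [Co].

Let P′ = j(P_κ), so that P′_η = P_η for η < θ. Choose an increasing sequence ⟨θ_ξ : ξ < κ⁺⟩ of singular closure points above κ and ν, cofinal in θ. Enumerate as ⟨d_ξ : ξ < κ⁺⟩ the functions from κ to the dense open subsets of P_κ. The family

$$\mathcal D_\xi=\{j(d_\eta)(\zeta):\eta\le\xi,\ \zeta<\theta_\xi\}$$

belongs to M and has size at most θ_ξ there. Every dense open subset of P′ in M belongs to some 𝒟_ξ.

We construct a decreasing sequence ⟨p_ξ : ξ < κ⁺⟩ in P′, with p₀ trivial, such that:

- p_η↾θ_ξ = p_ξ↾θ_ξ whenever η > ξ;
- for each D ∈ 𝒟_ξ, the set of s ∈ P_{θ_ξ} with s⌢p_{ξ+1}↾[θ_ξ, j(κ)) ∈ D is dense.

The successor step is possible because, in M, the tail of P′ from θ_ξ on is forced to be θ_ξ⁺-closed.

At a limit ξ < κ⁺, the sequence built so far belongs to M. Keep the stabilised values below sup_{η<ξ} θ_η, and take lower bounds at the remaining coordinates. The support is a union of at most κ Easton sets lying above κ, so it is an Easton set.

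Let q = ⋃_ξ p_ξ↾θ_ξ. Since θ is singular, q ∈ P_θ. It is trivial below ν.

Suppose q ∈ G. The conditions s⌢p_{ξ+1}↾[θ_ξ, j(κ)), for ξ < κ⁺ and s ∈ G_{θ_ξ}, form a directed set, because p_{ξ+1}↾θ_ξ = q↾θ_ξ ∈ G_{θ_ξ}. They generate an M-generic filter G′ ⊆ P′ that agrees with G below every η < θ.

So, with W = V[G_κ], the embedding lifts to j: W → M[G′]. By the first observation on C\*, we have V[G]_θ ⊆ M[G′].

*Step 2: lifting through S.* Let g be the S-generic function from the block at κ. Then g ∈ M[G′]. For a ⊆ μ(κ) in W of size at most κ, define σ_a on j″a × (κ+1) by

$$\sigma_a(j(i),\xi)=g(i,\xi)\quad(\xi<\kappa),\qquad \sigma_a(j(i),\kappa)=0 .$$

If e ∈ W maps κ onto a, then both e and j(e)↾κ lie in M[G′]. So σ_a ∈ M[G′], and σ_a ∈ j(S).

Let r ∈ S with r ⊆ g. Then j(r) agrees with σ_a below κ wherever both are defined. Also (j(i), κ) ∉ dom j(r), because the sections of r are nonstationary. So the functions j(r) ∪ σ_a are conditions in j(S). They form a directed set. We claim that the filter they generate is M[G′]-generic.

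Let D ∈ M[G′] be dense open in j(S). Write D = j(d)(ζ), where ζ < θ and d ∈ W maps κ to dense open subsets of S. By κ-closure, each set

$$D_\alpha=\bigcap_{\xi<h(\alpha)}d(\xi)$$

is dense open in S. Apply Lemma 5 to the preimages of these sets in B. By density we obtain r ⊆ g, a club E and a sequence ⟨a_α : α < κ⟩ in W such that r^σ ∈ D_α for all α ∈ E and σ ∈ Σ_α.

Let a = ⋃_α a_α. We have κ ∈ j(E). By continuity, the κ-th term of j(⟨a_α⟩) is j″a. The function σ_a has domain j″a × (κ+1) and values below κ. By elementarity,

$$j(r)\cup\sigma_a=j(r)^{\sigma_a}\in\bigcap_{\xi<j(h)(\kappa)}j(d)(\xi)\subseteq D .$$

This proves the claim. So j lifts to W[g], definably in V[G].

*Step 3: the full extension.* The lifted map is the ultrapower of W[g] by its derived (κ, θ)-extender. By Lemma 7(a) and the closure of the later blocks, V[G] and W[g] have the same κ-sequences of ordinals. So this is also an extender over V[G]. The two ultrapowers have the same ordinals, the same V_{j(κ)} and the same image of h. The ultrapower map of V[G] is therefore as required. ∎

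**Lemma 10.** Let κ ∈ C and κ ≤ γ < θ ∈ C\*. Suppose j: V → M has critical point κ, with j(κ) > θ and j(F)↾θ = F↾θ, and that M is closed under θ⁺-sequences. Then the normal fine measure on P_κ(γ) derived from j extends to a normal fine measure in V[G].

*Proof.* This is Silver's master condition argument. Choose η ∈ C with γ < η < θ. The first θ stages of j(P_η) are P_θ, and M[G_θ] is closed under θ⁺-sequences in V[G_θ].

Force over V[G_θ] with the rest of j(P_κ), obtaining G′, and lift j to V[G_κ] → M[G′]. The set j″G_{[κ,η)} belongs to M[G′], is directed, and has size less than j(κ). Since j(P_{[κ,η)}) is j(κ)-directed closed, this set has a lower bound. Force below that bound, and lift j to V[G_η].

The measure U derived from j″γ is normal, fine and κ-complete with respect to V[G_η]. It is a subset of a set of size less than η. The two auxiliary forcings are θ-closed, so U ∈ V[G_θ].

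Since η is a strong limit and the tail from η on is η-closed, V[G] has no subsets of P_κ(γ), and no γ-sequences of such subsets, beyond those in V[G_η]. So U is a normal fine measure in V[G]. ∎

## 6. Proof of Theorem A(2)–(4)

### Supercompact and strong cardinals

Suppose F is locally definable. Restrict attention to the closed unbounded class of θ ∈ C\* such that every value of F↾θ is witnessed by some V_α with α < θ.

Let j: V → M have critical point κ < θ < j(κ), with V_θ ⊆ M. The witnesses lie in M, so j(F)↾θ = F↾θ. For regular λ < κ this gives j(μ(λ)) = μ(λ) < j(κ), and hence μ(λ) < κ. Thus every strong cardinal is a closure point. Lemma 10 now shows that supercompact cardinals are preserved.

Let κ be strong with β(κ) = κ⁺. Then κ is special. The Laver function for strong cardinals [GS] gives h: κ → κ such that, for every θ > κ, some j with critical point κ has V_θ ⊆ M and j(h)(κ) = θ.

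Given p ∈ P and an ordinal γ, choose θ as above, of cofinality κ⁺, larger than γ and than a bound for the support of p. Lemma 9 gives a condition q, supported above p, which forces that κ is θ-strong. Then p ∪ q extends p. By density, κ is strong in V[G].

### Woodin and Vopěnka cardinals

Let Ω be inaccessible and f: Ω → Ω, and suppose κ < Ω is closed under f.

- Call κ a *Woodin witness* for f if some extender in V_Ω with critical point κ gives i: V → N with V_{i(f)(κ)} ⊆ N.
- Call κ a *Vopěnka witness* for f if some normal fine measure on some P_κ(γ), with γ < Ω, gives an embedding i with i(f)(κ) ≤ γ.

The cardinal Ω is Woodin iff every f has a Woodin witness [Ka, 26.14]. By Perlmutter [Pe], Ω is Vopěnka iff every f has a Vopěnka witness. He also shows that this is equivalent to the following: for every A ⊆ V_Ω there is κ < Ω such that, for every θ < Ω, some embedding witnessing that κ is θ-strong for A has a target closed under θ-sequences.

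Being a witness depends only on f↾κ and V_Ω. So Ω-closed forcing preserves both large cardinal properties (compare [Co]). Indeed, below any condition one can decide the initial segments of a name ḟ along a decreasing Ω-sequence. A witness κ for the resulting ground-model function is forced to be a witness for ḟ by any term of the sequence deciding ḟ↾κ.

It therefore suffices to find witnesses in V[G_Ω], where Ω is a closure point as in clause 3 or 4. Let p ∈ P_Ω force that ḟ: Ω → Ω. As Ω is Mahlo, P_Ω is Ω-c.c. So there is h: Ω → C\* ∩ Ω in V such that:

- p forces ḟ ≤ h pointwise;
- h(α) > α, and cf h(α) = |α|⁺ for infinite α;
- h(0) bounds the support of p.

Let A code h and F↾Ω. Any κ that is <Ω-strong for A is closed under h. To see this, fix α < κ. A sufficiently strong embedding satisfies j(h(α)) = h(α) < j(κ), so h(α) < κ. It follows that κ ∈ C and that κ lies above the support of p.

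In the Woodin case, use (∗) to choose such a κ that is special. Put θ = h(κ), and let j witness that κ is (θ+ω)-strong for A. Then j(h↾κ)(κ) = θ. Lemma 9 gives q ∈ P_θ trivial below κ. The condition p ∪ q forces that κ is a Woodin witness for ḟ, since i(f)(κ) ≤ i(h)(κ) = θ.

In the Vopěnka case, choose κ from Perlmutter's characterisation. Apply Lemma 10 with γ = h(κ), any θ ∈ C\* ∩ (γ, Ω), and a sufficiently closed embedding. The resulting measure contains

$$\{x\in P_\kappa(\gamma)^V: x\cap\kappa\in\kappa\ \text{ and }\ \operatorname{otp}x=h(x\cap\kappa)\}.$$

So its embedding i satisfies i(f)(κ) ≤ i(h)(κ) = γ, and κ is a Vopěnka witness.

In both cases the witnessing object lies in V[G]_Ω = V[G_Ω]_Ω. This completes the proof of Theorem A. ∎

## 7. The restriction on β is necessary

We use the following results, under the hypothesis that there is no inner model with a Woodin cardinal.

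- The core model K exists. It is a Mitchell–Steel extender model and satisfies GCH. Both K and the hypothesis are invariant under set forcing (see [JS]).
- If j: V → N is elementary and N is closed under ω-sequences, then K^N is the last model of a normal iteration tree on K. The main branch does not drop, and its iteration map is j↾K (Schindler [Sch]).

We also use the basic properties of premice and normal iteration trees in [St]. Benhamou and Goldberg [BG] analyse j↾K to obtain lower bounds for P_λ-points and the tower number. They also record the inequality (2) below.

### Proof of Theorem B

Let j: V → N be the ultrapower by a normal measure on κ. Functions representing a cofinal subset of j(κ) form an unbounded family. Hence

$$\operatorname{cf}j(\kappa)\ge\mathfrak b(\kappa)>\kappa^+. \tag{2}$$

Let M_ξ and i_{ξη} be the models and maps along the main branch of the tree from K to K^N. Put κ_ξ = i_{0ξ}(κ). Critical points strictly increase along the branch. Let Z be the set of ξ on the branch such that the extender applied to M_ξ along the branch has critical point κ_ξ. Then 0 ∈ Z.

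**Claim.** Z is infinite.

*Proof.* Suppose not. Let ξ = max Z, and let η be its successor on the branch.

An ultrapower map by a short extender is continuous at every regular cardinal of its domain other than its critical point. Continuity is preserved in direct limits. Critical points are never successor cardinals, so i_{0ξ} is continuous at (κ⁺)^K. Thus τ = (κ_ξ⁺)^{M_ξ} has cofinality at most κ⁺ in V.

By GCH, M_ξ contains a <\*-increasing dominating sequence ⟨f_γ : γ < τ⟩ of functions from κ_ξ to κ_ξ. The extender giving i_{ξη} is not of superstrong type. So its generators lie below some ν with κ_ξ < ν < κ_η.

Every ordinal below κ_η has the form i_{ξη}(f)(a), where a ∈ [ν]^n and f: [κ_ξ]^n → κ_ξ belongs to M_ξ. The function α ↦ sup f″[α]^n is dominated by f_γ for all large γ. Hence

$$i_{\xi\eta}(f)(a)\le i_{\xi\eta}(f_\gamma)(\nu)<\kappa_\eta$$

for all large γ < τ. It follows that cf κ_η ≤ κ⁺.

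No later critical point on the branch equals the current image of κ. So the remainder of the branch map is continuous at κ_η. Thus cf j(κ) ≤ κ⁺, contradicting (2). ∎

Let ξ₀ < ξ₁ < ⋯ be the first ω elements of Z. Their supremum ξ lies on the branch. Every ordinal below κ_ξ has the form i_{ξ_nξ}(γ) with γ < κ_{ξ_n}, and such a γ is not moved. Therefore κ_ξ = sup_n κ_{ξ_n}.

So κ_ξ has cofinality ω in V, and hence in N. Since j(κ) is regular in N, we get κ < κ_ξ < j(κ).

All later critical points are at least κ_ξ. So M_ξ and K^N have the same subsets of κ_ξ, and κ_ξ is inaccessible in K^N. Thus for each γ < κ, the model N has an ordinal between γ and j(κ) that has cofinality ω and is inaccessible in its core model. The theorem follows by elementarity. ∎

### Proof of Theorem C

If Ω is a closure point satisfying (∗), apply Theorem A. The extension is Ω-layered, because each V[G]_α with α < Ω lies in V[G_ν] for some ν < Ω.

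Conversely, let V[G] be a cofinality-preserving Ω-layered extension that realises F and in which Ω is Woodin. Then Ω is a closure point. Write K for the core model of V_Ω, whose universe is V_Ω.

Fix A ⊆ V_Ω in V. We may assume that A also codes the extender sequence of K. In V[G], choose κ that is <Ω-strong for A. We show that κ witnesses (∗) for A in V.

Fix γ ∈ (κ, Ω) with |V_γ| = γ. Fix θ ∈ (γ, Ω) inaccessible in V[G]. Choose an extender in V[G]_{θ+ω} witnessing that κ is θ-strong for A, with seeds closed under ω-sequences.

By layering, V[G]_{θ+ω} lies in an intermediate model U = V_Ω[g], where g is generic for a poset in V_Ω. The model U has no inner model with a Woodin cardinal. Its core model is K, and it has the same cofinalities as K. In U, the cardinal κ is measurable and 𝔟(κ) = β(κ). Theorem B, applied in U, gives β(κ) = κ⁺.

It remains to show that κ is γ-strong for A in V. Let j: U → N be the ultrapower by the chosen extender. Then N is closed under ω-sequences in U. By the choice of A, we have K^N|θ = K|θ. So every extender used in the tree from K to K^N has length at least θ.

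Let E be the first extender used on the main branch. It has critical point κ. Its natural length is at least θ, because θ is a limit cardinal. The later maps on the branch do not move its generators. Hence the extender of length γ+1 derived from j↾K is E↾(γ+1).

By the initial segment condition, E↾(γ+1) belongs to the premouse from which E was taken. By acceptability it belongs to the initial segment of that premouse of height θ, which is K|θ. So E↾(γ+1) ∈ V.

The ultrapower of K by E↾(γ+1) embeds into K^N by a map that fixes every ordinal ≤ γ. We have V_θ ⊆ K^N and j(A ∩ V_κ) ∩ V_θ = A ∩ V_θ. Since |V_γ| = γ, the extender E↾(γ+1) therefore witnesses in V that κ is γ-strong for A. As γ can be taken arbitrarily large below Ω, (∗) holds. ∎
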